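\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}[2]{{}^{#1}{#2}}
\newcommand{\Hqa}{\operatorname{H}^3_{qa}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the classification of crossed pointed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Naidu's classification of crossed pointed categories by the
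quasi-abelian third cohomology of crossed modules. One elementary lemma turns identities
between natural isomorphisms into identities between scalars, for categories and for
functors alike. No preliminary reduction to a skeletal, strict or normalized form is needed.
\end{abstract}

\maketitle

\section{Introduction}

Crossed categories, also called braided $G$-crossed categories, originate in Turaev's work on
homotopy field theory \cite{Tu}. They are tensor categories which are graded by a group $G$,
carry an action of $G$, and have a braiding twisted by this action. They occur in M\"uger's
Galois theory of braided categories \cite{M} and in the study of symmetries of topological
phases \cite{BBCW}.

The most accessible examples are the pointed ones, whose simple objects are invertible.
Joyal and Street \cite{JS} classified braided pointed categories by the abelian cohomology of
Eilenberg and Mac Lane, and Turaev \cite{Tu} obtained crossed examples from Ospel's
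quasi-abelian cocycles. The general case is due to Naidu \cite[Theorem 4.4]{N}: the equivalence
classes of crossed pointed categories with crossed module $\X$ correspond to the orbits of
$\Aut(\X)$ on a group $\Hqa(\X,\K^\times)$. Recently Gainutdinov, Runkel and Wang \cite{GRW}
obtained a similar classification of crossed braided structures on graded vector spaces.
The aim of this note is a short and complete proof of Naidu's theorem
(Theorem~\ref{main} below).

The argument in \cite{N} works with model categories $\C(\xi)$ built on graded vector spaces.
It therefore needs the fact, stated there without proof, that every crossed pointed category is
equivalent to a model. The usual way to supply this is to transport the whole structure to a
skeleton and to check that the axioms survive. A separate computation is invoked to show that
coboundaries are cocycles.

We do without both steps. We choose arbitrary isomorphisms from products and translates of simple
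objects to fixed representatives, and we treat a functor between two categories as one more
operation, on the same footing as the tensor product and the action. Lemma~\ref{scalars} then
reads off a cocycle from any crossed pointed category and a coboundary from any equivalence, and
the second reading is reversible. The reduction to models, the independence of choices, and the
fact that coboundaries are cocycles all follow by specializing the resulting criterion,
Proposition~\ref{criterion}.

Recording structure maps as scalars is a classical idea, used by Sinh \cite{S} for categorical
groups and in \cite{JS} for braided ones. For crossed categories it is the basis of the formalism
of \cite{BBCW}, whose two kinds of gauge transformation correspond to the cochains $\eta$ and
$\beta$ below. A detailed account for braided categories is in the appendix of \cite{BK}. The
models, and the matching of axioms with cocycle equations, are Naidu's. Our contribution is only
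the shorter route from this matching to the theorem.

Section 2 lists the axioms of crossed categories and their equivalences. Section 3 lists, in the
same order, the formulas defining quasi-abelian cohomology. Section 4 contains the proof.

\section{Preliminaries}

\subsection{Conventions}\label{conventions}

We work over an algebraically closed field $\K$ of characteristic $0$. Categories are
$\K$-linear, and functors are linear in each variable. A semisimple category is assumed to have
finite-dimensional morphism spaces and finitely many isomorphism classes of simple objects. If
$\{L_x\}$ represents these classes, then $U\cong\bigoplus_x\Hom(L_x,U)\ot_\K L_x$ naturally in
$U$. This has two familiar consequences.
\begin{enumerate}
\item[(S1)] A natural transformation between functors on a product of semisimple categories is
the same as an arbitrary family of morphisms between their values on tuples of representatives.
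\item[(S2)] Every bijection between the classes of simple objects of two semisimple categories
is induced by a linear equivalence.
\end{enumerate}

\subsection{Crossed categories}

We often write $UV$ for $U\ot V$, and $1$ for an identity morphism. Each axiom below is preceded
by the source of its two sides, which determines the omitted arguments.

\begin{definition}
A \emph{crossed fusion category} consists of a finite group $G$, a fusion category
$\C=\bigoplus_{g\in G}\C_g$ graded by $G$ (not necessarily faithfully), autoequivalences $T_g$
with $T_g(\C_h)\subseteq\C_{ghg^{-1}}$, and natural isomorphisms
\begin{align*}
\alpha&:(UV)W\to U(VW), & \gamma_{g,h}&:T_{gh}U\to T_gT_hU,\\
\mu_g&:T_g(UV)\to (T_gU)(T_gV), & c&:UV\to (T_gV)U\quad (U\in\C_g),
\end{align*}
called the \emph{constraints}. Here $\alpha$ is the associator of $\C$. The axioms are
\begin{align}
&((UV)W)Z: && \alpha\circ\alpha=(1\ot\alpha)\circ\alpha\circ(\alpha\ot1),\tag{A1}\\
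&T_{ghk}U: && \gamma_{g,h}\circ\gamma_{gh,k}=T_g(\gamma_{h,k})\circ\gamma_{g,hk},\tag{A2}\\
&T_g((UV)W): && \alpha\circ(\mu_g\ot1)\circ\mu_g=(1\ot\mu_g)\circ\mu_g\circ T_g(\alpha),\tag{A3}\\
&T_{gh}(UV): && (\gamma_{g,h}\ot\gamma_{g,h})\circ\mu_{gh}
   =\mu_g\circ T_g(\mu_h)\circ\gamma_{g,h},\tag{A4}\\
&T_g(UV): && (\gamma_{g,h}\ot1)\circ(\gamma_{ghg^{-1},g}^{-1}\ot1)\circ c\circ\mu_g
   =\mu_g\circ T_g(c),\tag{A5}\\
&U(VW): && \alpha^{-1}\circ(\gamma_{g,h}\ot1)\circ c\circ\alpha^{-1}
   =(c\ot1)\circ\alpha^{-1}\circ(1\ot c),\tag{A6}\\
&(UV)W: && \alpha\circ(\mu_g\ot1)\circ c\circ\alpha=(1\ot c)\circ\alpha\circ(c\ot1),\tag{A7}
\end{align}
where $U\in\C_h$ in (A5), $U\in\C_g$ in (A6) and (A7), and $V\in\C_h$ in (A6).
It is a \emph{crossed pointed category} if its simple objects are invertible.
\end{definition}

\begin{definition}
An \emph{equivalence} of crossed fusion categories consists of a group isomorphism $f:G\to G'$,
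a linear equivalence $F:\C\to\C'$ with $F(\C_g)\subseteq\C'_{f(g)}$, and natural isomorphisms
$\eta:F(UV)\to(FU)(FV)$ and $\beta_g:FT_gU\to T'_{f(g)}FU$ satisfying
\begin{align}
&F((UV)W): && \alpha'\circ(\eta\ot1)\circ\eta=(1\ot\eta)\circ\eta\circ F(\alpha),\tag{B1}\\
&FT_{gh}U: && \gamma'_{f(g),f(h)}\circ\beta_{gh}
   =T'_{f(g)}(\beta_h)\circ\beta_g\circ F(\gamma_{g,h}),\tag{B2}\\
&FT_g(UV): && \mu'_{f(g)}\circ T'_{f(g)}(\eta)\circ\beta_g
   =(\beta_g\ot\beta_g)\circ\eta\circ F(\mu_g),\tag{B3}\\
&F(UV): && c'\circ\eta=(\beta_g\ot1)\circ\eta\circ F(c),\tag{B4}
\end{align}
where $U\in\C_g$ in (B4).
\end{definition}

\begin{remark}\label{units}
These are the definitions of \cite[Section 2]{N}, except that we have left out the unit data,
which come for free. We use the following standard facts \cite[Sections 2.1, 2.2, 2.4]{EGNO},
which rest on Saavedra's notion of unit (see \cite{K}). Given the pentagon (A1), unit constraints
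exist as soon as there is an object $\one\cong\one\ot\one$ such that tensoring with it on either
side is an equivalence. A pair $(F,\eta)$ satisfying (B1) and $F(\one)\cong\one$ has a unique
compatible unit isomorphism. Isomorphisms of such pairs respect these unit isomorphisms.

An equivalence $F$ with such an $\eta$ always has $F(\one)\cong\one$: if $FU\cong\one$, then
$F(\one)\cong F(\one)\ot FU\cong FU$. This covers $F$ and each $T_g$. It remains to consider the
functor $g\mapsto T_g$. By (A4) we have $T_e\cong T_eT_e$ as tensor autoequivalences, so
$T_e\cong\id$, and the same facts apply by (A2).
\end{remark}

\subsection{Crossed modules}\label{modules}

A \emph{crossed module} $\X=(G,X,\partial)$ is an action of a group $G$ on a group $X$ by
automorphisms, together with a homomorphism $\partial:X\to G$ such that
\[
\partial(\act gx)=g\,\partial(x)g^{-1},\qquad \act{\partial(x)}y=xyx^{-1}.
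\]
We abbreviate $xyx^{-1}$ to $\act xy$. An isomorphism $(f,\varphi):\X\to\X'$ is a pair of
isomorphisms $f:G\to G'$ and $\varphi:X\to X'$ respecting the actions and the maps $\partial$.

A crossed pointed category $\C$ has a finite crossed module. Its group $X$ consists of the
classes of simple objects under $\ot$, the map $\partial$ is the degree, and the action is
induced by the $T_g$. The first identity above holds because $T_g(\C_h)\subseteq\C_{ghg^{-1}}$,
and the second because $c$ is an isomorphism. An equivalence $(f,F,\eta,\beta)$ induces an
isomorphism of crossed modules: $F$ is bijective on classes of simple objects and respects
degrees, $\eta$ makes this bijection multiplicative, and $\beta$ makes it equivariant.

\section{Quasi-abelian third cohomology of crossed modules}

The following definitions are those of \cite[Section 3]{N}, with the factors arranged to match
Section~2. All functions take values in $\K^\times$, and none is assumed normalized.

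\begin{definition}
A \emph{quasi-abelian $3$-cocycle} on $\X$ is a quadruple $\xi=(\omega,\gamma,\mu,c)$ of functions
such that, for all $g,h,k\in G$ and $x,y,z,t\in X$,
\begin{align}
\omega(x,y,zt)\,\omega(xy,z,t)&=\omega(y,z,t)\,\omega(x,yz,t)\,\omega(x,y,z),\tag{a}\\
\gamma_{g,h}(\act kx)\,\gamma_{gh,k}(x)&=\gamma_{h,k}(x)\,\gamma_{g,hk}(x),\tag{b}\\
\omega(\act gx,\act gy,\act gz)\,\mu_g(x,y)\,\mu_g(xy,z)
  &=\mu_g(y,z)\,\mu_g(x,yz)\,\omega(x,y,z),\tag{c}\\
\gamma_{g,h}(x)\,\gamma_{g,h}(y)\,\mu_{gh}(x,y)
  &=\mu_g(\act hx,\act hy)\,\mu_h(x,y)\,\gamma_{g,h}(xy),\tag{d}\\
\gamma_{g,\partial x}(y)\,\gamma_{g\partial(x)g^{-1},g}(y)^{-1}c(\act gx,\act gy)\,\mu_g(x,y)
  &=\mu_g(\act xy,x)\,c(x,y),\tag{e}\\
\omega(\act{xy}z,x,y)^{-1}\gamma_{\partial x,\partial y}(z)\,c(xy,z)\,\omega(x,y,z)^{-1}
  &=c(x,\act yz)\,\omega(x,\act yz,y)^{-1}c(y,z),\tag{f}\\
\omega(\act xy,\act xz,x)\,\mu_{\partial x}(y,z)\,c(x,yz)\,\omega(x,y,z)
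  &=c(x,z)\,\omega(\act xy,x,z)\,c(x,y).\tag{g}
\end{align}
The \emph{coboundary} $D(\eta,\beta)$ of functions $\eta(x,y)$ and $\beta_g(x)$ is the quadruple
\begin{equation}\label{coboundary}
\left(
\frac{\eta(y,z)\eta(x,yz)}{\eta(x,y)\eta(xy,z)},\
\frac{\beta_h(x)\beta_g(\act hx)}{\beta_{gh}(x)},\
\frac{\beta_g(x)\beta_g(y)\eta(\act gx,\act gy)}{\eta(x,y)\beta_g(xy)},\
\frac{\beta_{\partial x}(y)\eta(\act xy,x)}{\eta(x,y)}
\right).
\end{equation}
\end{definition}

Cocycles form a group under pointwise multiplication. Coboundaries form a subgroup of it (see
Remark~\ref{boundaries}), and the quotient is $\Hqa(\X,\K^\times)$. If $(f,\varphi):\X\to\X'$ is an
isomorphism and $\xi'$ is a cocycle on $\X'$, applying $f$ and $\varphi$ to all arguments gives a
cocycle ${\xi'}^{(f,\varphi)}$ on $\X$. This pullback commutes with $D$, so $\Aut(\X)$ acts on
$\Hqa(\X,\K^\times)$.

\section{Classification of crossed pointed categories}

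\subsection{Scalars}

Consider some semisimple categories and some functors $P:\A_1\times\dots\times\A_n\to\A$ among
them, called \emph{operations}, which send tuples of simple objects to simple objects. For us the
operations will be $\ot$, the $T_g$, and later $F$. A \emph{frame} consists of
\begin{itemize}
\item a representative, called a \emph{letter}, of each class of simple objects, and
\item for each operation $P$ and each tuple of letters, an isomorphism $q$ from
$P(L_1,\dots,L_n)$ to a letter.
\end{itemize}
No compatibility is required, so frames exist.

A \emph{word} is a formal expression built from letters by operations. A word $w$ denotes a
simple object, isomorphic to exactly one letter $\bar w$. Define $p_w:w\to\bar w$ by induction:
it is the identity if $w$ is a letter, and
\[
p_{P(w_1,\dots,w_n)}=q\circ P(p_{w_1},\dots,p_{w_n}).
\]
If $v,w$ are words and $\sigma:v\to w$ is an isomorphism, then $\bar v=\bar w$, and Schur's lemma
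defines $[\sigma]\in\K^\times$ by
\[
p_w\circ\sigma\circ p_v^{-1}=[\sigma]\id_{\bar w}.
\]
The words $v$ and $w$ are part of the data on which $[\sigma]$ depends.

\begin{lemma}\label{scalars}
\begin{enumerate}
\item[(i)] If $\bar v=\bar w$, then $\sigma\mapsto[\sigma]$ is a bijection from the isomorphisms
$v\to w$ to $\K^\times$. Moreover,
\[
[\tau\circ\sigma]=[\tau][\sigma],\qquad [P(\sigma_1,\dots,\sigma_n)]=[\sigma_1]\cdots[\sigma_n].
\]
\item[(ii)] Let $\Phi$ and $\Psi$ be composites of operations in the same $n$ variables, each
occurring once in $\Phi$ and once in $\Psi$, and suppose that they take isomorphic values on
letters. Sending $\theta$ to the function $[\theta(L_1,\dots,L_n)]$ is a bijection from the natural
isomorphisms $\Phi\to\Psi$ to the $\K^\times$-valued functions on tuples of letters. For all words
$w_i$,
\[
[\theta(w_1,\dots,w_n)]=[\theta(\bar w_1,\dots,\bar w_n)].
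\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bijection and the first formula are immediate from the definition. For the second, let
$\sigma_i:v_i\to w_i$. Since $\bar v_i=\bar w_i$, the same $q$ occurs for source and target. Hence
\[
p_{P(w_1,\dots,w_n)}\circ P(\sigma_1,\dots,\sigma_n)\circ p_{P(v_1,\dots,v_n)}^{-1}
=q\circ P([\sigma_1]\id,\dots,[\sigma_n]\id)\circ q^{-1},
\]
and $P$ is linear in each variable.

(ii) The bijection follows from (i) and (S1). We have $[p_{w_i}]=1$, so by (i) the morphisms
$\Phi(p_{w_1},\dots,p_{w_n})$ and $\Psi(p_{w_1},\dots,p_{w_n})$ have scalar $1$. They are two
opposite sides of a naturality square for $\theta$, so the other two sides have equal scalars.
\end{proof}

The proof is unchanged if a variable is confined to one component of a grading, as it is for $c$.
We denote a natural isomorphism and its function by the same symbol, except that the function of
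$\alpha$ is called $\omega$.

By (S1), each axiom of Section~2 need only be tested on letters, and there its two sides are
chains of arrows between words. By the lemma, the axiom is \emph{equivalent} to the equation
obtained by the following rule:
\begin{quote}
$(*)$ \ Replace $\circ$ and $\ot$ by multiplication, drop identities and the functors applied to
morphisms, and replace each natural isomorphism by its function, evaluated at the classes of its
arguments.
\end{quote}

\subsection{Categories and cocycles}\label{cocycles}

Rule $(*)$ turns (A1)--(A7) into (a)--(g), factor by factor. For instance, if $U,V,W$ are letters
of classes $x,y,z$, the left side of (A6) is
\[
\alpha^{-1}(T_gT_hW,U,V)\circ(\gamma_{g,h}(W)\ot1)\circ c(UV,W)\circ\alpha^{-1}(U,V,W),
\]
with $g=\partial x$ and $h=\partial y$. Its arguments have classes $(\act{xy}z,x,y)$, $z$, $(xy,z)$
and $(x,y,z)$, which gives the left side of (f). Thus, for any crossed pointed category with any
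frame for $\ot$ and the $T_g$, the functions of the four constraints form a cocycle on its crossed
module. We call this the \emph{cocycle of the framed category}.

Conversely, let $\xi$ be a cocycle on a finite crossed module $\X$. Take finite-dimensional
$X$-graded vector spaces with the usual tensor product. Let $\C_g$ consist of those supported on
$\partial^{-1}(g)$, and let $T_g$ move the component of degree $x$ to degree $\act gx$. Frame this
category by the copies of $\K$ in each degree, the multiplication $\K\ot\K\to\K$, and the identity
of $\K$. By the crossed module axioms, the source and target of each constraint take isomorphic
values on letters. So Lemma~\ref{scalars}(ii) provides constraints whose functions are $\xi$, and
they satisfy (A1)--(A7) by $(*)$. The copy of $\K$ in degree $e$ is a unit (Remark~\ref{units}).
All simple objects are invertible, so duals exist. We obtain a framed crossed pointed category with
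crossed module $\X$ and cocycle $\xi$. It is Naidu's category $\C(\xi)$.

\subsection{Classification}

\begin{proposition}\label{criterion}
Let $\C$ and $\C'$ be any framed crossed pointed categories, with crossed modules $\X,\X'$ and
cocycles $\xi,\xi'$. There is an equivalence $\C\to\C'$ if and only if
\begin{equation}\label{relation}
{\xi'}^{(f,\varphi)}=\xi\cdot D(\eta,\beta)
\end{equation}
for some isomorphism $(f,\varphi):\X\to\X'$ and some functions $\eta,\beta$.
\end{proposition}

\begin{proof}
Every equivalence induces an isomorphism of crossed modules (Subsection~\ref{modules}).
Conversely, if $(f,\varphi)$ is such an isomorphism, then by (S2) $\varphi$ is induced by a linear
equivalence $F:\C\to\C'$, which sends $\C_g$ into $\C'_{f(g)}$. So in both directions we may fix
$(f,\varphi)$ and a linear equivalence $F$ inducing $\varphi$.

Add $F$ to the operations of $\C$ and $\C'$, and extend the two frames by choosing isomorphisms
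$q$ for $F$. This does not change $\xi$ or $\xi'$. Since $\varphi$ is multiplicative and
equivariant, Lemma~\ref{scalars}(ii) identifies the natural isomorphisms
$\eta:F(UV)\to(FU)(FV)$ and $\beta_g:FT_gU\to T'_{f(g)}FU$ with arbitrary functions $\eta(x,y)$ and
$\beta_g(x)$. Write $(\omega'',\gamma'',\mu'',c'')$ for ${\xi'}^{(f,\varphi)}$. Rule $(*)$ turns
(B1)--(B4) into
\begin{align*}
\omega''(x,y,z)\,\eta(x,y)\,\eta(xy,z)&=\eta(y,z)\,\eta(x,yz)\,\omega(x,y,z),\\
\gamma''_{g,h}(x)\,\beta_{gh}(x)&=\beta_h(x)\,\beta_g(\act hx)\,\gamma_{g,h}(x),\\
\mu''_g(x,y)\,\eta(x,y)\,\beta_g(xy)&=\beta_g(x)\,\beta_g(y)\,\eta(\act gx,\act gy)\,\mu_g(x,y),\\
c''(x,y)\,\eta(x,y)&=\beta_{\partial x}(y)\,\eta(\act xy,x)\,c(x,y).
\end{align*}
By \eqref{coboundary}, these are the four components of \eqref{relation}. Hence
$(f,F,\eta,\beta)$ is an equivalence exactly when \eqref{relation} holds.
\end{proof}

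\begin{remark}\label{boundaries}
Given functions $\eta,\beta$, let $\C'$ be a second copy of $\C$, whose frame is that of $\C$ with
the isomorphisms $q$ for $\ot$ and $T_g$ multiplied by $\eta(x,y)$ and $\beta_g(x)$. Take the
identity equivalence $\C\to\C'$, framed by identities. Its functions are $\eta$ and $\beta$, so the
proof above gives $\xi'=\xi\cdot D(\eta,\beta)$. Taking $\C=\C(1)$ shows that every coboundary is a
cocycle.
\end{remark}

\begin{theorem}[Naidu]\label{main}
Every crossed pointed category is equivalent to $\C(\xi)$ for some quasi-abelian $3$-cocycle $\xi$
on a finite crossed module, and this crossed module is unique up to isomorphism. For each finite
crossed module $\X$, the assignment $\xi\mapsto\C(\xi)$ induces a bijection from
\[
\Hqa(\X,\K^\times)/\Aut(\X)
\]
onto the set of equivalence classes of crossed pointed categories whose crossed module is
isomorphic to $\X$.
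\end{theorem}

\begin{proof}
Let $\C'$ be a crossed pointed category. Its crossed module $\X'$ is invariant, up to isomorphism,
under equivalence. Choose a frame of $\C'$, with cocycle $\xi'$, and let $(f,\varphi):\X\to\X'$ be
any isomorphism. Then \eqref{relation} holds for $\xi={\xi'}^{(f,\varphi)}$ and $\eta=\beta=1$, so
$\C(\xi)$ is equivalent to $\C'$ by Proposition~\ref{criterion}. If $\xi_1$ and $\xi_2$ are
cocycles on $\X$, the same proposition says that $\C(\xi_1)$ and $\C(\xi_2)$ are equivalent exactly
when the classes of $\xi_1$ and $\xi_2$ lie in one orbit of $\Aut(\X)$.
\end{proof}

\end{document}
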